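\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\sX}{\mathscr X}
\newcommand{\sF}{\mathscr F}
\newcommand{\ul}[1]{[\![#1]\!]}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Time-Periodic Navier--Stokes Flow past a Rigid Body\\
of Arbitrary Shape: A Smallness Condition\\
Independent of the Body and of the Period}
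\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations outside a rigid body whose
translational and angular velocities, $\xi$ and $\omega$, are periodic in time.
We prove that if the data lie below an \emph{absolute} constant, there is
exactly one periodic weak solution, and that this solution is strong and has
the pointwise decay of a wake. The body may be any compact subset of the unit
ball, with no regularity at all. The period and the directions of $\xi$ and
$\omega$ are arbitrary, and the accelerations are measured only in $L^{4/3}$.
For bodies of small Stokes resistance, such as thin wires, the motion need not
be small. The exponent $4/3$ is optimal: for each $p<4/3$ there are smooth
bodies for which rotations that are arbitrarily small in $W^{1,p}$ force every
periodic flow to be arbitrarily large in the scale-invariant norm
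$L^\infty(L^{3,\infty})$.
\end{abstract}

\section{Introduction}
Let a rigid body move in a prescribed way through a viscous liquid that fills
the rest of space and is at rest at infinity. We choose the units so that the
viscosity is $1$ and the body, in a frame attached to it, is a compact subset
$K$ of the closed unit ball. In that frame the velocity $u$ and the pressure $p$
of the liquid obey
\begin{equation}\label{NS}
\begin{gathered}
u_t-V\cdot\nabla u+\omega\times u+u\cdot\nabla u=\Delta u-\nabla p+\Div F,\qquad
\Div u=0\qquad\text{in }\Omega\times\R,\\
u=V\ \text{ at }\partial\Omega\times\R,\qquad \lim_{|x|\to\infty}u(x,t)=0,
\end{gathered}
\end{equation}
where $\Omega=\R^3\setminus K$ and $V=\xi(t)+\omega(t)\times x$. The data
$\xi,\omega,F$ have period $T$, and one looks for flows of the same period.

Galdi and Silvestre \cite{GS} constructed periodic weak solutions for general
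$\xi$ and $\omega$, and strong ones for small data. Too little was known about
these solutions at large distances to decide whether they are unique.
Well-posedness was later obtained for special motions; see, for instance,
\cite{EK,G20,GHN}. Our starting point is the theorem of Galdi
\cite[Theorem 5.1]{G}. It assumes that $\partial\Omega$ is of class $C^2$, that
$\xi,\omega\in W^{2,2}(0,T)$, and that
\begin{equation}\tag{H}\label{H}
\text{either $\xi\equiv0$, or $\xi(t)$ and $\omega(t)$ lie along one fixed axis.}
\end{equation}
For data below a threshold depending on $\Omega$ and $T$, it gives a strong
solution that decays like a steady wake and is unique among small solutions of
its class. Hishida \cite{H22} combined his $L^q$--$L^r$ estimates \cite{H18,H20}
with the method of Yamazaki \cite{Y} to obtain a unique small solution in
$L^\infty(L^{3,\infty})$ without \eqref{H}. He requires a $C^{1,1}$ boundary and
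smallness of $\xi,\omega$ in $W^{1,\infty}$, and proves pointwise decay under a
condition that generalizes \eqref{H} but still keeps $\omega(t)$ parallel to
the wake, if there is one. For later developments, again with smooth
boundaries, see \cite{A,FT} and the references therein. The linearized and the
initial-value problem around a moving Lipschitz body are studied in \cite{TW}.
In these works the admissible size of the data depends on the body in a way
that is not quantified.

The purpose of this paper is to remove that dependence, together with every
assumption on $\partial\Omega$, and to find how much regularity in time this
requires. We measure the motion by
\begin{equation}\label{V0}
V_0:=\sup_t\big(|\xi(t)|+|\omega(t)|\big)
+\sup_t\Big(\int_t^{t+1}\big(|\dot\xi|+|\dot\omega|\big)^{4/3}\Big)^{3/4}.
\end{equation}
The body enters through a single number. We call $\sigma>0$ a \emph{resistance
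bound} for $K$ if there are smooth solenoidal fields $a_1,\dots,a_6$, compactly
supported in $\{|x|<2\}$, such that
\begin{equation}\label{sigma}
a_i=e_i,\quad a_{i+3}=e_i\times x\ \text{ near }K\quad(i=1,2,3),\qquad
\|\nabla a_j\|_2\le\sigma\quad(j=1,\dots,6).
\end{equation}
One absolute constant is a resistance bound for all $K$, while for thin bodies
$\sigma$ can be taken small. Our main result, Theorem~\ref{main}, states that
there are \emph{absolute} constants $\varepsilon_0$ and $k$ such that, if
\begin{equation}\label{small}
(1+V_0)^k\big(\sigma V_0+\|F\|_{\sF}\big)\le\varepsilon_0,
\end{equation}
then \eqref{NS} has exactly one periodic weak solution satisfying the energy
inequality. (The norm of $F$ is defined in \eqref{norms}.) This solution lies in
Serrin's class $L^8(L^4)$, is small in $L^\infty(L^{3,\infty})$, and decays like
a wake.

Thus a single threshold serves all bodies and all periods, including plates,
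sieves, and bodies with cusps or fractal boundary. Moreover, a motion of
\emph{any} size is admissible if the body is a sufficiently thin wire
(Corollary~\ref{cor}). Uniqueness holds among weak solutions of arbitrary size.
Hypothesis \eqref{H}, which was expected in \cite{G} to be necessary for the
pointwise decay, is not needed: in general the axis of the wake moves
periodically in the frame of the body.

It is natural to ask whether the accelerations can be dropped from \eqref{V0},
so that only the Reynolds number has to be small. They cannot. We show in
Theorem~\ref{sharp} that the main result becomes false if $4/3$ is replaced by
any smaller exponent, even for smooth bodies that rotate about a fixed axis.
The body in the example contains a long helical channel ending at a small
aperture. When it starts to turn, the inertia of the liquid in the channel
drives a strong jet through the aperture.

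The method is dictated by the fact that near a rough boundary we have neither
elliptic regularity nor estimates for the pressure. We use only the energy
balance, the spectral theorem and the fundamental solution in $\R^3$. A cut-off
operator acting on \emph{test functions} splits a solution into two parts. The
far part solves an equation in the whole space. The near part decays like
$|x|^{-3}$, so that the unbounded coefficient $\omega\times x$ is harmless and
the Stokes semigroup in $L^2(\Omega)$ can be used. A time-weighted energy
estimate then shows that the local energy decays at an integrable rate,
uniformly in $K$. At large distances we use a weight built on the trajectory of
the body, which reproduces itself under the nonlinearity with an absolute
constant.

Several ingredients have known antecedents. Deriving decay from whole-space
estimates, energy and duality is the strategy of \cite{H18}. For the use of the
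spectral theorem on general domains see \cite{So}, and for self-reproducing
majorants see \cite{KV,LR}. The uniqueness proof is the classical weak--strong
argument, as in \cite{KY,Ky}. That a curve is invisible to a viscous flow was
shown for the initial-value problem in \cite{La}.

We also indicate what is not proved. We do not obtain the bounds of \cite{G} for
second derivatives and pressure up to the boundary, which rest on the
smoothness of $\partial\Omega$. When both theorems apply, however, the two
solutions coincide. The exponent $k$ in \eqref{small} is not optimized. Finally,
our example disproves the smallness of the flow; it does not exhibit two
different flows.

Section 2 contains notation and estimates in the whole space. The splitting and
the energy relations are the subject of Section 3, and the linear problem is
solved in Section 4. The main theorem is proved in Section 5, and the example is
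constructed in Section 6.

\section{Preliminaries}
We write $B_r=\{|x|<r\}$. All fields are defined on $\R^3$. The norms
$\|\cdot\|_q$ and $\|\cdot\|_{W^{m,q}}$, the Lorentz norms $\|\cdot\|_{q,r}$ and
the scalar product $(\cdot,\cdot)$ refer to $\R^3$, unless a set is indicated.
Suprema are essential suprema, and $L^r_{loc}(X)$ stands for $L^r_{loc}(\R;X)$.
We set
\[
\ul{g}_{r,X}:=\sup_t\|g\|_{L^r(t,t+1;X)},
\]
and omit $X$ if $g$ is a scalar function of time. The letter $P$ always denotes
the Helmholtz projector of $\R^3$. In Sections 2--5, $c$ is an absolute constant,
and
\[
a\lesssim b\quad\text{means}\quad a\le c\,(1+V_0)^m\,b\quad
\text{with absolute $c$ and $m$.}
\]
In particular, no constant depends on $K$ or $T$ unless we say so.

Let $\dot H^1$ be the completion of $C_0^\infty(\R^3)$ in the norm
$\|\nabla\cdot\|_2$. Its dual, $\dot H^{-1}=\{\Div G:G\in L^2\}$, contains the
elements of $W^{-1,2}$ supported in $\overline B_5$, with equivalent norms. For
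an open set $D$, let $\cD(D)$ be the set of solenoidal fields in
$C_0^\infty(D)$. We denote by $\cV$ the closure of $\cD(\Omega)$ in $\dot H^1$,
and recall that $\cD(\R^3)$ is dense among the solenoidal fields of $\dot H^1$.
The embedding $\dot H^1\subset L^{6,2}$ and H\"older's inequality in Lorentz
spaces give
\begin{equation}\label{lor}
\|v\cdot\nabla w\|_{3/2,1}\le c\|\nabla v\|_2\|\nabla w\|_2,\qquad
\|u\otimes v\|_2\le c\|u\|_{3,\infty}\|\nabla v\|_2 .
\end{equation}
We shall also use the following consequence of Chebyshev's inequality. If for
every $\tau>0$ one can write
\begin{equation}\label{split}
g=g'+g'',\qquad\|g'\|_2\le M\tau^{1/4},\qquad\|g''\|_6\le M\tau^{-1/4},
\end{equation}
then $\|g\|_{3,\infty}\le cM$. (To estimate $|\{|g|>2\lambda\}|$, take
$\tau=M^2/\lambda^2$.)

Put
\[
\Lambda v:=-V\cdot\nabla v+\omega\times v,\qquad \cL:=\partial_t+\Lambda-\Delta .
\]
The operator $\Lambda=\Lambda(t)$ is formally skew-symmetric and commutes with
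$P$. We say that an equation holds \emph{in $\Omega$} if it holds when applied
to every solenoidal field in $C_0^\infty(\Omega\times\R)$. The pressure will
therefore not appear.

Define rotations $Q(t)$ and a path $\gamma(t)$ by
\[
\dot Qa=Q(\omega\times a)\quad(a\in\R^3),\qquad Q(0)=I,\qquad
\dot\gamma=Q\xi,\qquad\gamma(0)=0 .
\]
Passing to the \emph{inertial frame} means replacing $x$ by $y=Q(t)x+\gamma(t)$
and a field $v$ by $Qv$. This turns $\partial_t+\Lambda$ into $\partial_t$. For
points $z=(y,t)$ and $z'=(y',s)$ of that frame we use the distance
$d(z,z')=(|y-y'|^2+|t-s|)^{1/2}$. If $x,x'$ are their coordinates in the frame
of the body, then $|\dot\gamma|\le V_0$ gives
\begin{equation}\label{dist}
\big||x|-|x'|\big|\le(1+V_0)\,d(z,z')\qquad\text{for }|t-s|\le1 .
\end{equation}
The periodicity of $\xi$ and $\omega$ implies
\begin{equation}\label{mono}
Q(t+T)=Q(T)Q(t),\qquad\gamma(t+T)=Q(T)\gamma(t)+\gamma(T).
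\end{equation}
With $\Gamma(s)=(\gamma(s),s)$, our weight is
\[
W(z):=\int_{-\infty}^t\big(1+d(z,\Gamma(s))^2\big)^{-3/2}\,ds .
\]
In the frame of the body we write it as $W(x,t)$. By \eqref{mono}, this function
is $T$-periodic.

\begin{lemma}\label{weight}
We have $(1+|x|)^{-3}\lesssim W\le2$ and $\|W(t)\|_{3,\infty}\le c$. Moreover,
\begin{equation}\label{conv}
\int_{-\infty}^t\int_{\R^3}d(z,z')^{-4}\,W(z')^2\,dz'\le c\,W(z).
\end{equation}
\end{lemma}
\begin{proof}
The upper bound is clear, and the lower bound comes from the interval
$t-1<s<t$. The function $(|y|^2+\tau)^{-3/2}$ has norm $c\tau^{-3/4}$ in $L^2$
and $c\tau^{-5/4}$ in $L^6$. Cutting the integral at $t-s=\tau$ therefore gives
\eqref{split} with $M=c$.

To prove \eqref{conv}, fix $z$ and put, for $j\ge0$,
\[
E_j=\{s<t:\ d(z,\Gamma(s))<2^j\},\qquad
C_j=\{z'=(y',t'):\ t'<t,\ d(z,z')<2^j\}.
\]
The numbers $\mu_j=8^{-j}|E_j|$ satisfy $\mu_j\le2^{-j}$, and $\sum_j\mu_j$ is
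comparable to $W(z)$. On $C_0$ we have $W(z')^2\le cW(z)$ and the kernel is
integrable. Let $j\ge1$ and $z'\in C_j$. If $s<t'$ and $s\notin E_{j+1}$, then
$d(z',\Gamma(s))\ge\frac12d(z,\Gamma(s))$. Hence
\[
W(z')\le W_j(z')+c\sum_{i>j}\mu_i,
\]
where $W_j$ is the part of the integral with $s\in E_{j+1}$. Now
\[
\|W_j(\cdot,t')\|_2\le c\int_{E_{j+1}\cap\{s<t'\}}(t'-s)^{-3/4}\,ds,
\]
and here $t'-s<4^{j+1}$. By Young's inequality in time,
$\int_{C_j}W_j^2\le c\,2^j|E_{j+1}|\le c\,16^j\mu_{j+1}$. Since
$|C_j|\le c\,32^j$, the set $C_j\setminus C_{j-1}$ contributes to \eqref{conv} at
most
\[
c\,\mu_{j+1}+c\Big(\sum_{i>j}2^{-(i-j)/2}\,2^{i/2}\mu_i\Big)^2 .
\]
By Young's inequality for sequences, the sum over $j$ is bounded by
$c\sum\mu_i+c\sum2^i\mu_i^2\le c\sum\mu_i$.
\end{proof}

The weight has the familiar shape of a wake. Let $T\zeta$ be the orthogonal
projection of $\gamma(T)$ onto $\ker(I-Q(T))$. The vector $\zeta$ is the net
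velocity of the body, and $Q(t)^\top\zeta$ is $T$-periodic.

\begin{lemma}\label{wake}
The number $m_0:=1+\sup_{s,t}|\gamma(t)-\gamma(s)-(t-s)\zeta|$ is finite. With
$\langle x\rangle=(1+|x|^2)^{1/2}$,
\[
c^{-1}m_0^{-3}\le W(x,t)\,\langle x\rangle
\big(1+2|\zeta|\langle x\rangle+2\,Q(t)^\top\zeta\cdot x\big)\le c\,m_0^3 .
\]
\end{lemma}
\begin{proof}
As in Chasles' theorem on screw motions, write $\gamma(T)=T\zeta+(I-Q(T))y_0$.
By \eqref{mono}, $\gamma_1(t)=\gamma(t)-t\zeta-y_0$ satisfies
$\gamma_1(t+T)=Q(T)\gamma_1(t)$, so it is bounded and $m_0<\infty$. Up to a
factor $c\,m_0^3$, the weight is therefore equal to
\[
\int_0^\infty\big(1+|Q(t)x+\tau\zeta|^2+\tau\big)^{-3/2}d\tau .
\]
It remains to use
$\int_0^\infty(a+2b\tau+e\tau^2)^{-3/2}d\tau=a^{-1/2}(b+\sqrt{ae})^{-1}$, with
$a=\langle x\rangle^2$, $b=\frac12+\zeta\cdot Qx$ and $e=|\zeta|^2$.
\end{proof}

Let $\varrho(x)=\min\{1,|x|-4\}$. We denote by $\sX$ and $\sF$ the Banach spaces
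of $T$-periodic vector and tensor fields with norms
\begin{equation}\label{norms}
\begin{aligned}
\|u\|_{\sX}&=\ul{u}_{8,L^4}+\sup_t\|u(t)\|_{3,\infty}
+\sup_{|x|>4,\;t}\varrho\,|u|/W,\\
\|F\|_{\sF}&=\ul{F}_{4,L^2}+\sup_{|x|>4,\;t}\varrho^2|F|/W^2 .
\end{aligned}
\end{equation}
Clearly $\|u\otimes v\|_{\sF}\le\|u\|_{\sX}\|v\|_{\sX}$, and $\|W\|_{\sX}\le c$
by Lemma~\ref{weight}.

For any open set $D$, the form $(\nabla\cdot,\nabla\cdot)$ on the
$W^{1,2}$-closure of $\cD(D)$ defines a self-adjoint operator $A\ge0$ in the
$L^2$-closure of $\cD(D)$, the Stokes operator. We regard $f\in L^2$ and
$\ell\in\dot H^{-1}$ as functionals on $\cD(D)$. The spectral theorem and the
inequality $\|\varphi\|_6\le c\|A^{1/2}\varphi\|_2$ give, for $2\le q\le6$,
\begin{equation}\label{semi}
\|e^{-\tau A}(f+\ell)\|_q\le c\,\tau^{-\frac32(\frac12-\frac1q)}
\big(\|f\|_2+\tau^{-1/2}\|\ell\|_{\dot H^{-1}}\big),
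\end{equation}
with $c$ independent of $D$.

\begin{lemma}\label{duh}
Suppose that, for $0<t-s<1$ and $q=2,4,6$,
\[
\|G(t,s)\|_q\le(t-s)^{-\frac32(\frac12-\frac1q)}
\big(\alpha(s)+(t-s)^{-1/2}\beta(s)\big).
\]
Then $g(t)=\int_{t-1}^tG(t,s)\,ds$ satisfies
$\ul{g}_{8,L^4}+\sup_t\|g(t)\|_{3,\infty}\le c\,(\ul{\alpha}_{4/3}+\ul{\beta}_4)$.
\end{lemma}
\begin{proof}
By the Hardy--Littlewood--Sobolev inequality, convolution with $\tau^{-3/8}$ maps
$L^{4/3}(\R)$ to $L^8(\R)$, and convolution with $\tau^{-7/8}$ maps $L^4(\R)$ to
$L^8(\R)$. This bounds the first term. For the second, cut the integral at
$t-s=\tau$ and use H\"older's inequality, with $q=2$ where $t-s<\tau$ and $q=6$
elsewhere. This gives \eqref{split}.
\end{proof}

Let $\cG g$ be the field given in the inertial frame by
$\int_{-\infty}^te^{(t-s)\Delta}Pg(s)\,ds$, so that $\cL\cG g=Pg$. By
\eqref{mono}, $\cG$ preserves $T$-periodicity. The kernel $E$ of
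$e^{\tau\Delta}P$ obeys Oseen's estimates (see \cite[Section VIII.3]{Gb})
\begin{equation}\label{oseen}
|\nabla^jE(y,\tau)|\le c\,(|y|^2+\tau)^{-(3+j)/2},\qquad j=0,1,2 .
\end{equation}

\begin{lemma}\label{whole}
Let $F\in\sF$, let $f$ be $T$-periodic with spatial support in $\overline B_4$,
and put $M=\ul{f}_{4/3,L^2}+\|F\|_{\sF}$. Then
$\|\cG(f+\Div F)\|_{\sX}\lesssim M$.
\end{lemma}
\begin{proof}
By \eqref{oseen} and \eqref{conv}, the part of $F$ in $\{|x|>5\}$ contributes at
most $cMW$. We may thus assume that $F$ is supported in $\overline B_5$. The
times $s<t-1$ contribute at most
\[
c\int_{-\infty}^{t-1}\big(\|f(s)\|_2+\|F(s)\|_2\big)
\big(1+d(z,\Gamma(s))\big)^{-3}ds\lesssim MW(z),
\]
because $1+d(z,\Gamma(s))$ varies by a factor $\lesssim1$ on intervals of unit
length.

Consider the times $t-1<s<t$. The first two terms of the norm are bounded by
\eqref{semi}, with $D=\R^3$, and Lemma~\ref{duh}. If $|x|\ge6$, then \eqref{dist}
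and \eqref{oseen} bound the contribution by $\lesssim M|x|^{-3}\lesssim MW$. If
$4<|x|<6$, let $r=\varrho(x)/(2+2V_0)$. Where $d(z,z')<r$, we have $f=0$ and
$|F|\le cM\varrho(x)^{-2}$ by \eqref{dist}. This region contributes at most
$cMr\varrho(x)^{-2}$. On $\{d\ge r\}$, the norms of $d^{-3}$ in $L^4(L^2)$ and of
$d^{-4}$ in $L^{4/3}(L^2)$ are both equal to $c/r$, so H\"older's inequality
gives $cM/r$. Altogether we obtain $\lesssim M/\varrho\lesssim MW/\varrho$.
\end{proof}

\section{Linear Problem: Splitting and Energy Relations}
Fix $\chi\in C_0^\infty(B_3)$ with $\chi=1$ near $\overline B_2$, and
$\chi_1\in C_0^\infty(B_4)$ with $\chi_1=1$ near $\overline B_3$. Given a field
$\psi$, let $h=\nabla\Delta^{-1}(\nabla\chi_1\cdot\psi)$ and set, for $x\in B_3$,
\[
\Psi(x)=\curl(-\Delta)^{-1}(\chi_1\psi)(x)+\int_0^1s\,h(sx)\times x\,ds .
\]
If $\Div\psi=0$, the curls of the two terms in $B_3$ are $\psi-h$ and $h$, so
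that $\curl\Psi=\psi$. Define
\[
S\psi:=\chi\psi+\nabla\chi\times\Psi,\qquad R:=I-S .
\]
Then $S$ and $R$ preserve solenoidality, and $R\psi=0$ near $\overline B_2$. In
particular,
\[
S\,\cD(\Omega)\subset\cD(\Omega),\qquad R\,\cD(\R^3)\subset\cD(\Omega),\qquad
R^*g=0\ \text{ if }\supp g\subset\overline B_2 .
\]
The operator $S-\chi$ is pseudodifferential of order $-1$, with kernel compactly
supported in $B_3\times B_4$. Hence $S$ and $S^*$ are bounded on all $W^{m,2}$
and on the Lorentz spaces $L^{q,r}$, $1<q<\infty$. Their commutators with
$\Lambda$ and with $\Delta$ have order at most one, kernels supported in
$B_4\times B_4$, and norms $\lesssim1$. None of these operators depends on $K$.

For $v\in\cV$ we define the \emph{far part} $\hat v$ and the \emph{near part}
$Nv$ by
\[
\hat v:=PR^*v=v-PS^*v,\qquad Nv:=v-R\hat v=Sv+RPS^*v .
\]
Note that $Nv=v$ in $B_2$. Outside $B_4$ we have $Nv=PS^*v$, so that
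\begin{equation}\label{tail}
|Nv(x)|+|x|\,|\nabla Nv(x)|\le c\,|x|^{-3}\|v\|_{L^2(B_4)},\qquad|x|>4 .
\end{equation}
Let $Y$ be the completion of $\cD(\Omega)$ in the norm
$\|\nabla\varphi\|_2+\|(1+|x|)\varphi\|_2$. By Hardy's inequality, $v$ and
$\Lambda v$ are bounded functionals on $Y$ for every $v\in\cV$.

\begin{lemma}\label{near}
For $v,w\in\cV$ we have $Nv\in Y$, $(Nv,w)=(v,Nw)$, and
\[
\|Nv\|_Y+\|\Lambda Nv\|_2\lesssim\|v\|_{W^{1,2}(B_4)} .
\]
\end{lemma}
\begin{proof}
The estimate follows from \eqref{tail} and the mapping properties of $S$.
Approximating $v$ from $\cD(\Omega)$, we see that $Sv\in Y$. The field $RPS^*v$
is solenoidal and vanishes near $\overline B_2$. Outside $B_4$ it equals
$\curl\Phi$, where $\Phi=\curl(-\Delta)^{-1}S^*v$ satisfies
$\nabla^j\Phi=O(|x|^{-2-j})$. Subtracting $\curl\big((1-\chi(x/n))\Phi\big)$,
mollifying and letting $n\to\infty$, we find that it also lies in $Y$. Finally,
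\[
(Nv,w)=(Sv,w)+(v,Sw)-(PS^*v,S^*w),
\]
which is symmetric.
\end{proof}

We next derive equations for the two parts. Suppose that $v\in L^2_{loc}(\cV)$
and that $v_t+\Lambda v=g$ in $\Omega$, with
$g\in L^1_{loc}(\dot H^{-1}+L^{3/2})$. Testing with $R\psi$, where
$\psi\in C_0^\infty(\R^3\times\R)$ is solenoidal, we obtain
\begin{equation}\label{far0}
\hat v_t+\Lambda\hat v=P\big(R^*g+[\Lambda,R^*]v\big).
\end{equation}
At first this holds against solenoidal fields. But the difference of the two
sides, integrated in time in the inertial frame, is then harmonic and belongs to
$L^6+\dot H^{-1}+L^{3/2}$. It therefore vanishes, and \eqref{far0} holds in the
sense of distributions on $\R^3\times\R$.

\begin{lemma}\label{eqs}
Let $v\in L^2_{loc}(\cV)$ satisfy $\cL v=f+\Div F$ in $\Omega$, where
$F\in L^2_{loc}(L^2)$, and $f\in L^{4/3}_{loc}(L^2)$ is supported in
$\overline B_2$. Then, with $C:=[\Delta-\Lambda,S^*]$,
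\begin{equation}\label{far}
\cL\hat v=P(R^*\Div F+Cv)\qquad\text{on }\R^3\times\R .
\end{equation}
Moreover, if $A$ is the Stokes operator of $\Omega$, then for almost every $t$
\begin{equation}\label{nearD}
Nv(t)=\int_{t-1}^te^{-(t-s)A}\big[(s-t+1)(f+f_1+\ell)(s)+Nv(s)\big]\,ds,
\end{equation}
where $\|f_1\|_2\lesssim\|v\|_{W^{1,2}(B_4)}$ and
$\|\ell\|_{\dot H^{-1}}\le c\|F\|_2$.
\end{lemma}
\begin{proof}
Equation \eqref{far} is \eqref{far0} with $g=\Delta v+f+\Div F$. It gives
\[
\cL R\hat v=RP(R^*\Div F+Cv)+[\Delta-\Lambda,S]\hat v .
\]
Subtracting this from the equation for $v$, we get
$(Nv)_t-\Delta Nv=f+f_1+\ell$ in $\Omega$, with
\[
f_1=-\Lambda Nv-RPCv-[\Delta-\Lambda,S]\hat v,\qquad
\langle\ell,\varphi\rangle=-\big(F,\nabla(S+RPS^*)\varphi\big).
\]
The bounds follow from Lemma~\ref{near} and the properties of $S$. Since $Y$ is
contained in the form domain of $A$, Duhamel's formula applies to
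$(s-t+1)Nv(s)$ on $(t-1,t)$. This is \eqref{nearD}.
\end{proof}

The same splitting justifies the energy balance for solutions of infinite
kinetic energy. We call $g$ \emph{compatible} with $w\in L^2_{loc}(\cV)$ if
$g=g_1+g_2+g_3$, where
\begin{itemize}
\item $g_1\in L^2_{loc}(\dot H^{-1})$;
\item $g_2\in L^r_{loc}(L^2)$ is supported in $\overline B_2$ and
$w\in L^{r'}_{loc}(L^2(B_2))$, for some $r\in(1,\infty)$;
\item $g_3\in L^1_{loc}(L^{3/2,1})$, and either $g_3=0$ or
$w\in L^\infty(L^{3,\infty})$.
\end{itemize}
In this case $\langle g,w\rangle$ is locally integrable in time.

\begin{lemma}\label{energy}
Let $v,w\in L^2_{loc}(\cV)$ satisfy $v_t+\Lambda v=g$ and $w_t+\Lambda w=h$ in
$\Omega$, where $g$ is compatible with $w$ and $h$ is compatible with $v$.
\begin{itemize}
\item[\rm(a)] If $v,w,g,h$ are $T$-periodic, then
$\int_0^T(\langle g,w\rangle+\langle h,v\rangle)=0$.
\item[\rm(b)] If $v,w\in L^2_{loc}(L^2)$, then
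$\frac d{dt}(v,w)=\langle g,w\rangle+\langle h,v\rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $v_t=g-\Lambda v$ in $L^1_{loc}(Y')$, and likewise for $w$. Mollify both
equations in time and use Lemma~\ref{near}. In the limit,
\begin{equation}\label{e1}
\frac d{dt}(Nv,w)=\langle g-\Lambda v,Nw\rangle+\langle h-\Lambda w,Nv\rangle .
\end{equation}
For the term with $g_2$, the limit uses $Nw=w$ in $B_2$. For the term with $g_3$,
it uses strong convergence in $L^1(L^{3/2,1})$ against weak-$*$ convergence in
$L^\infty(L^{3,\infty})$.

Let $J_n$ be the Fourier multiplier with symbol $\phi(\cdot/n)-\phi(n\,\cdot)$,
where $\phi\in C_0^\infty(\R^3)$ is radial and equal to $1$ near the origin. It
commutes with rigid changes of frame and maps $\dot H^1$, $\dot H^{-1}$ and
$L^{3/2}$ into $L^2$. So \eqref{far0}, written in the inertial frame, gives
\begin{equation}\label{e2}
\frac d{dt}(J_n\hat v,J_n\hat w)=
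\big\langle J_n^2(R^*g+[\Lambda,R^*]v),\hat w\big\rangle
+\big\langle J_n^2(R^*h+[\Lambda,R^*]w),\hat v\big\rangle .
\end{equation}
Recall that $R^*g_2=0$, and note that $J_n^2\to I$ boundedly and strongly on
$\dot H^{-1}$ and on $L^{3/2,1}$. Since $Nw+R\hat w=w$, the sum of the right-hand
sides of \eqref{e1} and \eqref{e2} tends in $L^1_{loc}$ to
$\langle g,w\rangle+\langle h,v\rangle+\beta(v,w)$, where
\[
\beta(v,w)=([\Lambda,R^*]v,\hat w)+([\Lambda,R^*]w,\hat v)
-(\Lambda v,Nw)-(\Lambda w,Nv).
\]
For fixed $t$ this form is continuous on $\cV\times\cV$. For
$v,w\in\cD(\Omega)$ we have
$([\Lambda,R^*]v,\hat w)=(\Lambda\hat v,\hat w)-(\Lambda v,R\hat w)$, and hence
\[
\beta(v,w)=(\Lambda\hat v,\hat w)+(\Lambda\hat w,\hat v)
-(\Lambda v,w)-(\Lambda w,v)=0 .
\]
Thus $\beta\equiv0$. In case (a), the left-hand sides of \eqref{e1} and
\eqref{e2} have zero mean over a period. In case (b), their sum tends to the
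derivative of $(Nv,w)+(\hat v,\hat w)=(v,w)$.
\end{proof}

\section{Linear Problem: Estimates Independent of the Body}
Let $g\in L^{4/3}_{loc}(L^2)+L^2_{loc}(\dot H^{-1})$ vanish for $t<0$. Since
$\Lambda$ is skew-symmetric, the Galerkin method, with a basis in $\cD(\Omega)$
whose span is dense in $Y$, produces a solution
$v\in L^\infty_{loc}(L^2)\cap L^2_{loc}(\cV)$ of $\cL v=g$ in $\Omega$ that
vanishes for $t<0$. We call it the solution \emph{starting from rest}. The next
lemma shows that its local energy decays at an integrable rate.

\begin{lemma}\label{decay}
Let $g$ be supported in $\overline B_4\times[0,1]$, with
$\|g\|_{L^2(0,1;W^{-1,2})}\le1$. Then the solution starting from rest satisfies
\[
\sum_{j\ge0}\Big(\|\nabla v\|_{L^2(j,j+1;L^2)}
+\|v\|_{L^\infty(j,j+1;L^2(B_2))}\Big)\lesssim1 .
\]
\end{lemma}
\begin{proof}
Put $X(t)=\|\nabla v(t)\|_2$, so that $\|v\|_{W^{1,2}(B_4)}\le cX$. By
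Lemma~\ref{energy}(b),
\begin{equation}\label{en}
\frac d{dt}\|v\|_2^2+2X^2=2\langle g,v\rangle,\qquad
\sup_t\|v\|_2^2+\int_0^\infty X^2\le c .
\end{equation}
We solve \eqref{far} in the inertial frame by the heat semigroup. The terms
$R^*g$ and $Cv$ are supported in $\overline B_4$, and $\|Cv\|_2\lesssim X$. Also,
$\|v\|_2\le\|\hat v\|_2+cX$. The $L^1$--$L^2$ estimate for the heat semigroup,
together with \eqref{en} for $t\le2$, therefore gives
\begin{equation}\label{l2}
\|v(t)\|_2\lesssim(1+t)^{-3/4}+X(t)+\int_0^t(1+t-s)^{-3/4}X(s)\,ds .
\end{equation}
For $L\ge1$ and $\tau>0$, let $I=\int_0^\tau(L+t)^{5/4}X^2\,dt$. Multiplying the
identity in \eqref{en} by $(L+t)^{5/4}$, we get
\[
I\le cL^{5/4}+\int_0^\tau(L+t)^{1/4}\|v\|_2^2\,dt .
\]
Insert \eqref{l2}. Its first two terms contribute $\lesssim L^{1/4}+I/L$. For the
third, use $(L+t)^{1/8}\le(L+s)^{1/8}(1+t-s)^{1/8}$. Since $(1+t)^{-5/8}$ belongs
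to $L^{5/3}(0,\infty)$, the inequalities of Young and H\"older show that its
contribution is
\[
\lesssim\|(L+s)^{1/8}X\|^2_{L^{10/9}(0,\tau)}
\le\|(L+s)^{-1/2}\|^2_{L^{5/2}(0,\infty)}\,I=c\,L^{-1/5}I .
\]
So $I\lesssim L^{5/4}+L^{-1/5}I$. A suitable $L\lesssim1$ absorbs the last term,
and we obtain
\[
\int_0^\infty(1+t)^{5/4}X^2\,dt\lesssim1 .
\]
By the Schwarz inequality, $\sum_j\|X\|_{L^2(j,j+1)}\lesssim1$. Finally, for
$t\ge2$, formula \eqref{nearD} gives
$\|v(t)\|_{L^2(B_2)}\le\|Nv(t)\|_2\lesssim\int_{t-1}^tX$. For $t\le2$ we use
\eqref{en}.
\end{proof}

In the rest of this section $F\in\sF$, the field $f$ is $T$-periodic and
supported in $\overline B_2$, and
\[
M:=\ul{f}_{4/3,L^2}+\|F\|_{\sF}<\infty .
\]
We consider the problem
\begin{equation}\label{lin}
\cL v=f+\Div F\ \text{ in }\Omega,\qquad v\in L^2_{loc}(\cV),\qquad
v\ \text{ is $T$-periodic.}
\end{equation}

\begin{proposition}\label{exist}
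Problem \eqref{lin} has exactly one solution, and
$\ul{v}_{2,W^{1,2}(B_4)}\lesssim M$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma~\ref{energy}(a), applied to the difference of two
solutions.

We first remove the distant part of the force. Let $F'=F1_{\{|x|>5\}}$ and
$Z=\cG\Div F'$. By \eqref{conv}, $|Z|\le cMW$. By \eqref{dist}, the distance $d$
between a point with $|x|<4$ and a point with $|x'|>5$ is at least $1/(1+V_0)$.
So \eqref{oseen} with $j=2$ and \eqref{conv} give $|\nabla Z|\lesssim M$ in $B_4$.
With $J_n$ as in Lemma~\ref{energy}, the field $J_nZ$ is periodic and belongs to
$L^\infty(L^2)$. Its energy identity gives
$\int_0^T\|\nabla J_nZ\|_2^2\le c\int_0^T\|F'\|_2^2$. Hence
$Z\in L^2_{loc}(\dot H^1)$ and $RZ\in L^2_{loc}(\cV)$. Setting $v=RZ+v'$, we are
left with
\begin{equation}\label{red}
\cL v'=f+g\ \text{ in }\Omega,\qquad
g:=\Div(F-F')+SP\Div F'-[\Delta-\Lambda,S]Z .
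\end{equation}
Here $g$ is periodic, supported in $\overline B_5$, and
$\ul{g}_{4,W^{-1,2}}\lesssim M$.

Let $w$ be the solution starting from rest with force $(f+g)1_{\{t>0\}}$. We
estimate it by duality. Let $h$ be supported in $\overline B_4\times[t_0,t_0+1]$,
with norm at most $1$ in $L^2(W^{-1,2})$. Let $\varphi$ solve
\[
-\varphi_t-\Lambda\varphi-\Delta\varphi=h\ \text{ in }\Omega,\qquad
\varphi=0\ \text{ for }t>t_0+1 .
\]
After reversal of time this is the problem of Lemma~\ref{decay} for the motion
$-V(t_0+1-t)$, which has the same $V_0$. By Lemma~\ref{energy}(b) and
Lemma~\ref{decay},
\[
\Big|\int\langle h,w\rangle\,dt\Big|
=\Big|\int_0^\infty\langle f+g,\varphi\rangle\,dt\Big|\lesssim M .
\]
Thus $\ul{w}_{2,W^{1,2}(B_4)}\lesssim M$. From \eqref{nearD} and \eqref{semi} we
get $\sup_t\|w(t)\|_{L^2(B_2)}\lesssim M$. The energy identity then gives
$\int_0^t\|\nabla w\|_2^2\lesssim M^2(1+t)$.

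Now average, as in the classical argument of Massera (cf.\ \cite{GHN}). The fields
\[
w_n(t)=\frac1n\sum_{j=n+1}^{2n}w(t+jT)
\]
solve \eqref{red} on any given bounded interval when $n$ is large. They are
bounded in $L^2_{loc}(\cV)$, and $w_n(\cdot+T)-w_n=O(n^{-1/2})$ in that space.
(These two bounds may depend on $T$.) A weak limit $v'$ is therefore a periodic
solution of \eqref{red}, and it inherits the bound
$\ul{v'}_{2,W^{1,2}(B_4)}\lesssim M$.
\end{proof}

\begin{theorem}\label{linear}
The solution of \eqref{lin} belongs to $\sX$, and $\|v\|_{\sX}\lesssim M$.
\end{theorem}
\begin{proof}
Since $S-\chi$ has order $-1$, the right-hand side of \eqref{far} can be written
as $P\big(f_2+\Div((1-\chi)F)\big)$, where $f_2$ is supported in $B_4$ and
\[
\|f_2\|_2\lesssim\|F\|_2+\|v\|_{W^{1,2}(B_4)} .
\]
In the inertial frame, the difference between $\hat v$ and
$\cG\big(f_2+\Div((1-\chi)F)\big)$ solves the heat equation on $\R^3\times\R$. It
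is bounded in $L^2(t,t+1;L^6+L^{3,\infty})$, uniformly in $t$, so it vanishes by
Liouville's theorem. Lemma~\ref{whole} and Proposition~\ref{exist} now give
$\|\hat v\|_{\sX}\lesssim M$, and hence $\|R\hat v\|_{\sX}\lesssim M$.

By \eqref{nearD}, \eqref{semi} and Lemma~\ref{duh},
\[
\ul{Nv}_{8,L^4}+\sup_t\|Nv\|_{3,\infty}\lesssim M .
\]
As $v=Nv+R\hat v$, it follows that $\sup_t\|v\|_{L^2(B_4)}\lesssim M$. Then
\eqref{tail} yields $|Nv|\lesssim M|x|^{-3}\lesssim MW$ for $|x|>4$.
\end{proof}

\section{Unique Solvability of the Nonlinear Problem}
With $a_1,\dots,a_6$ as in \eqref{sigma}, set
\[
\tilde u=\sum_{i=1}^3(\xi_ia_i+\omega_ia_{i+3}),\qquad
f_0=-\tilde u_t-\Lambda\tilde u,\qquad F_0=F+\nabla\tilde u .
\]
The field $f_0$ is supported in $B_2$, and
\begin{equation}\label{lift}
\|\tilde u\|_{\sX}+\ul{f_0}_{4/3,L^2}+\|F_0\|_{\sF}\lesssim\sigma V_0+\|F\|_{\sF}.
\end{equation}
We abbreviate $\ell_0(w)=(f_0,w)-(F_0,\nabla w)$ and
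$b(u,v,w)=(u\cdot\nabla v,w)$. The following definition is modeled on the weak
solutions of \cite{GS}.

\begin{definition}\label{weak}
A $T$-periodic field $u=\tilde u+w$ is a \emph{weak solution} of \eqref{NS} if
$w\in L^2(0,T;\cV)\cap L^4(0,T;L^2(B_2))$,\footnote{The second condition only
serves to make $(f_0,w)$ integrable. If $\xi,\omega\in W^{1,2}(0,T)$, it can be
omitted throughout, by taking $r=2$ in Lemma~\ref{energy}.} if
\begin{equation}\label{weq}
\cL w=f_0+\Div F_0-u\cdot\nabla u\qquad\text{in }\Omega,
\end{equation}
and if the energy inequality holds over a period:
\begin{equation}\label{ei}
\int_0^T\|\nabla w\|_2^2\le\int_0^T\big(\ell_0(w)-b(u,\tilde u,w)\big).
\end{equation}
\end{definition}
The definition does not depend on the choice of the $a_j$. Indeed, the difference
of two extensions $\tilde u$ may be used as a test field in \eqref{weq}, and this
converts one form of \eqref{ei} into the other.

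\begin{theorem}\label{main}
There are absolute constants $\varepsilon_0,c_0,k>0$ with the following property.
Let $K\subset\overline B_1$ be a compact set with resistance bound $\sigma$, and
let $T>0$. Let $\xi,\omega\in W^{1,4/3}_{loc}(\R)$ be $T$-periodic, let
$F\in\sF$, and suppose that
\[
\mathsf D:=(1+V_0)^k\big(\sigma V_0+\|F\|_{\sF}\big)\le\varepsilon_0 .
\]
Then \eqref{NS} has exactly one $T$-periodic weak solution $u$. It satisfies
\eqref{ei} with equality, and
\[
\|u\|_{\sX}\le c_0\,\mathsf D .
\]
In particular, $u\in L^8(0,T;L^4)\cap L^\infty(0,T;L^{3,\infty})$ and, with
$\zeta$ and $m_0$ as in Lemma~\ref{wake},
\[
|u(x,t)|\le\frac{c\,m_0^3\,\mathsf D}
{|x|\,\big(1+|\zeta||x|+Q(t)^\top\zeta\cdot x\big)}\qquad\text{for }|x|\ge5 .
\]
\end{theorem}
\begin{proof}
\emph{Existence.} For $u\in\sX$ put $\mathcal M(u)=\tilde u+v$, where $v$ solves
\eqref{lin} with data $f_0$ and $F_0-u\otimes u$. Let
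$D_0=\sigma V_0+\|F\|_{\sF}$. By Theorem~\ref{linear} and \eqref{lift}, there is
$C_1=c(1+V_0)^m$ such that
\begin{gather*}
\|\mathcal M(u)\|_{\sX}\le C_1\big(D_0+\|u\|_{\sX}^2\big),\\
\|\mathcal M(u)-\mathcal M(u')\|_{\sX}
\le C_1\big(\|u\|_{\sX}+\|u'\|_{\sX}\big)\|u-u'\|_{\sX}.
\end{gather*}
Take $k=2m$, and $\varepsilon_0$ so small that $8C_1^2D_0\le1$. Then $\mathcal M$
is a contraction of the ball of radius $2C_1D_0\le c_0\mathsf D$. Its fixed point
$u=\tilde u+v$ is solenoidal and satisfies \eqref{weq}. As
$u\otimes u\in L^2(0,T;L^2)$, Lemma~\ref{energy}(a) gives
\begin{equation}\label{ee}
\int_0^T\|\nabla v\|_2^2=\int_0^T\big(\ell_0(v)-b(u,u,v)\big).
\end{equation}
By \eqref{lor} and density, $b(u,\cdot,\cdot)$ is skew-symmetric on $\dot H^1$.
Hence $b(u,u,v)=b(u,\tilde u,v)$, and \eqref{ei} holds with equality. The
pointwise bound follows from Lemma~\ref{wake}.

\emph{Uniqueness.} Let $U=\tilde u+w$ be any weak solution. By \eqref{lor},
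$U\cdot\nabla U\in L^1(0,T;L^{3/2,1})$, while $v\in L^\infty(L^{3,\infty})$. So
Lemma~\ref{energy}(a) applies to the pair $v,w$ and gives
\[
2\int_0^T(\nabla v,\nabla w)
=\int_0^T\big(\ell_0(v)+\ell_0(w)-b(u,u,w)-b(U,U,v)\big).
\]
We subtract this from the sum of \eqref{ee} and the inequality \eqref{ei} for $U$.
Put $\psi=U-u=w-v$. Since $-b(U,\tilde u,w)=b(U,U,\tilde u)$, we find
\[
\int_0^T\|\nabla\psi\|_2^2\le\int_0^T\big(b(u,u,\psi)+b(U,U,u)\big).
\]
Approximating $U$ from $\cD(\R^3)$ shows that $b(U,u,u)=0$. The last integrand is
therefore $-b(u,\psi,u)+b(U,\psi,u)=b(\psi,\psi,u)$. By \eqref{lor}, it is at most
$c\,c_0\varepsilon_0\|\nabla\psi\|_2^2$. Decreasing $\varepsilon_0$ if necessary,
we conclude that $\psi=0$.
\end{proof}

\begin{corollary}\label{cor}
The conclusions of Theorem~\ref{main} hold, for every period, in each of the
following cases.
\begin{itemize}
\item[\rm(a)] $K\subset\overline B_1$ is any compact set, and
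$V_0+\|F\|_{\sF}\le\varepsilon_1$, where $\varepsilon_1>0$ is an absolute
constant.
\item[\rm(b)] $V_0$ is arbitrary, $F=0$, and $K$ lies within distance $\rho$ of a
smooth simple closed curve $\mathcal C\subset B_1$, where
$\log(1/\rho)\ge c_{\mathcal C}(1+V_0)^{2k+2}$ and $c_{\mathcal C}$ depends only
on $\mathcal C$.
\end{itemize}
\end{corollary}
\begin{proof}
A resistance bound for $\overline B_1$ is one for every $K$, which gives (a).

For (b), let $\Psi$ be a polynomial vector potential of one of the six rigid
fields in \eqref{sigma}. Near $\mathcal C$, let $\pi(x)$ be the nearest point of
$\mathcal C$, and let $r=|x-\pi(x)|$. The function
\[
g(x)=\int^{\pi(x)}\Psi\cdot dl+\Psi(\pi(x))\cdot(x-\pi(x)),
\]
where the integral is taken along $\mathcal C$, has a single-valued gradient, and
$\nabla g=\Psi$ on $\mathcal C$. Hence $|\Psi-\nabla g|\le c_{\mathcal C}\,r$. Fix
a smooth $\eta$ with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on
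$[\frac34,\infty)$. For small $\rho$, the field
\[
a=\curl\big(\eta(\log r/\log\rho)\,(\Psi-\nabla g)\big)
\]
belongs to $\cD(B_2)$ and equals $\curl\Psi$ near $K$. It vanishes for
$r>\rho^{1/2}$, and
\[
|\nabla a|\le c_{\mathcal C}\Big(1+\frac{1_{\{r>\rho^{3/4}\}}}{r\,|\log\rho|}\Big).
\]
So we may take $\sigma^2=c_{\mathcal C}/|\log\rho|$, and (b) follows.
\end{proof}

\begin{remark}
Under \eqref{H}, $Q(t)^\top\zeta$ is the mean value of $\xi$, and
$m_0\le1+2\int_0^T|\xi|$. By Lemma~\ref{wake}, $1/W$ is then comparable to the
weight used in \cite{G}, and $\sF$ contains the forces admitted there. Moreover,
the proof of \eqref{ee} applies to every periodic solution of \eqref{weq} with
$w\in L^2(0,T;\cV)\cap L^\infty(0,T;L^{3,\infty})$. Under the hypotheses of
Theorem~\ref{main}, any such solution coincides with $u$, whatever its size. This
includes all solutions in the class of \cite{G}. Since $\mathsf D$ is unchanged
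when $T$ is replaced by a multiple, there are no other weak solutions of period
$nT$ either.
\end{remark}

\section{Optimality of the Exponent $4/3$}
\begin{theorem}\label{sharp}
Let $1\le p<4/3$ and $M\ge1$. There exist a body $K\subset\overline B_1$, which
is the closure of a smooth domain with connected complement, and a smooth
$1$-periodic angular velocity $\omega$, parallel to $e_3$, such that
\[
\|\omega\|_{W^{1,p}(0,1)}\le1/M,
\]
while every $1$-periodic weak solution of \eqref{NS} with $\xi=0$ and $F=0$
satisfies $\sup_t\|u(t)\|_{3,\infty}>M$.
\end{theorem}
\begin{proof}
The norm of $L^\infty(L^{3,\infty})$ is invariant under the Navier--Stokes
scaling, so we may construct $K$ in $\overline B_5$ and take $T=25$. Choose
$0<\mu<4/p-3$, and then $q\in(3/2,2)$ such that $\nu:=2-3/q<\mu/2$. For a large
integer $n$, put
\[
\delta=n^{-2},\qquad\omega_0=n^{\mu-1}.
\]
In this proof, $\lesssim$ denotes an inequality up to a constant independent of
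$n$.

\smallskip\noindent\emph{Step 1: the motion and the body.} Fix a smooth function
$H$, supported in $[0,3]$, with $H=1$ on $[1,2]$. Let
$\omega=\omega_0H(t/\delta^2)e_3$ on $[0,T]$, extended periodically. Then
\[
\|\omega\|_{W^{1,p}(0,T)}\lesssim\omega_0\delta^{-2+2/p}=n^{\mu+3-4/p}\to0 .
\]
Let $r,\theta,x_3$ be cylindrical coordinates. The set $K_0$ is the union of the
helicoid
\[
\Sigma=\{(r\cos\vartheta,\,r\sin\vartheta,\,\vartheta/2\pi n):\
1\le r\le2,\ 0\le\vartheta\le2\pi n\},
\]
the core $\{r\le1,\ 0\le x_3\le1\}$, the wall $\{r=2,\ 0\le x_3\le3\}$ and the
lid $\{\delta\le r\le2,\ x_3=3\}$. We use the helical coordinates
\[
x=\big(r\cos\vartheta,\ r\sin\vartheta,\ (s+\vartheta/2\pi)/n\big),\qquad
1<r<2,\quad\vartheta\in\R,\quad0<s<1 .
\]
Put $\vartheta_1=2\pi(n-1)$. The channel $G=\{0<\vartheta<\vartheta_1\}$ has its
floor, ceiling and sides in $K_0$. Its lower end opens to the exterior. Its upper
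end opens to a chamber, whose only other exit is the aperture of radius $\delta$
at $x_0=(0,0,3)$. We also set $G_-=\{-1/n<\vartheta<0\}$ and
$G_+=\{0<\vartheta-\vartheta_1<1/n\}$.

\smallskip\noindent\emph{Step 2: a test field that circulates through the
channel.} Choose cut-off functions with values in $[0,1]$ and with the natural
bounds on their derivatives:
\begin{itemize}
\item $\alpha\in C_0^\infty(0,1)$, equal to $1$ on $[1/n,1-1/n]$;
\item $\beta\in C_0^\infty(1,2)$, equal to $1$ on $[1+\delta,2-\delta]$;
\item $\kappa\in C_0^\infty(-1/n,\vartheta_1+1/n)$, equal to $1$ near
$[0,\vartheta_1]$ and monotone on either side.
\end{itemize}
Set
\[
\varphi_0=\kappa(\vartheta)\alpha(s)\beta(r)\,\frac{\nabla s\times\nabla r}{r}
=\kappa\alpha\beta\Big(n\nabla\vartheta+\frac{e_3}{2\pi r^2}\Big).
\]
Then $\Div\varphi_0=n\kappa'\alpha\beta/r^2=m\,(g_--g_+)$, where $g_\pm$ are
smooth probability densities supported in $G_\pm$, and $m\to\log2$. The layer
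$G'=\{x\in G:\alpha\beta\ne1\}$ has volume $\lesssim1/n$, and
$|G_\pm|\lesssim n^{-2}$. We have $|\nabla\varphi_0|\lesssim n/\delta$ on these
sets and $|\nabla\varphi_0|\lesssim n$ elsewhere. Thus
\begin{equation}\label{p0}
\|\nabla\varphi_0\|_\infty\lesssim n/\delta,\qquad
\|\nabla\varphi_0\|_2\lesssim n^{1/2}/\delta .
\end{equation}

We close the circuit by Bogovski\u\i's formula \cite[Section III.3]{Gb}. If $g,h$
are smooth probability densities supported in a fixed ball, the smooth field
\[
J(g,h)(x)=\int g(y)\,(x-y)\int_1^\infty h\big(y+\lambda(x-y)\big)\lambda^2\,
d\lambda\,dy
\]
has divergence $g-h$. It is supported in the union of the segments that join
$\supp g$ to $\supp h$. Moreover, $|J|\le c_h\,|x|^{-2}*g$ and
$\|J\|_{W^{2,q}}\le c_{h,q}\|g\|_{W^{1,q}}$.

Fix densities $h_+,h_-,h_0$ in the balls of radius $1/10$ about
$(\frac32,\frac12,2)$, $(\frac32,-\frac12,-1)$ and $(0,0,4)$, respectively. Let
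$g_0$ be a standard mollifier of radius $\delta/10$ centered at $x_0$. Fix also a
smooth field $J_0$, compactly supported outside $\{r\le2,\ 0\le x_3\le3\}$, with
$\Div J_0=h_0-h_-$. Define
\[
\varphi_1=m\big(J(g_+,h_+)-J(g_0,h_+)+J(g_0,h_0)+J_0-J(g_-,h_-)\big),\qquad
\varphi=\varphi_0+\varphi_1 .
\]
Then $\Div\varphi=0$.

The support of $\varphi$ misses $K_0$. Indeed, a segment from $y\in G_+$ to
$\supp h_+$ stays in the convex set
$\{x\cdot e_r(y)>1,\ r<2,\ 0<\theta<\pi/2,\ x_3<3\}$. Along it the function
$nx_3-\theta/2\pi$ increases from a value greater than $n-1$, so the segment
passes above $\Sigma$. Segments from $G_-$ to $\supp h_-$ are handled by the
symmetry $x\mapsto(x_1,-x_2,1-x_3)$ of $\Sigma$. Segments issuing from
$\supp g_0$ stay in $\{r<2,\ x_3>1\}$ and meet the plane $x_3=3$ only where
$r<\delta/2$.

Both $K_0$ and its complement are connected. We take for $K$ a smooth connected
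compact neighborhood of $K_0$, with its cavities filled, so thin that
$\supp\varphi$ lies in the unbounded component of its complement. Then
$\varphi\in\cD(\Omega)$.

Each $g\in\{g_\pm,g_0\}$ satisfies $\|g\|_1=1$, $g\lesssim\delta^{-3}$ and
$\|g\|_{W^{1,q}}\lesssim\delta^{-2-\nu}$. The first two facts give
$\|g\|_{q_*}\lesssim\delta^{-\nu}$ for $1/q_*=1/q+1/3$. By the
Hardy--Littlewood--Sobolev inequality, we conclude that
\begin{equation}\label{p1}
\|\varphi_1\|_q\lesssim\delta^{-\nu},\qquad
\|\varphi_1\|_{W^{2,q}}\lesssim\delta^{-2-\nu}.
\end{equation}

\smallskip\noindent\emph{Step 3: $\varphi$ is nearly a gradient.} Consider the
function equal to $n\vartheta$ in $G$, to $n\vartheta_1$ in the chamber, and to
$0$ in the rest of $\R^3\setminus K_0$. Its only jump is across the aperture.
Multiply it by a cut-off function that vanishes for $|x-x_0|<2\delta$ and equals
$1$ for $|x-x_0|>3\delta$. The result, $\Theta$, is locally Lipschitz in
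$\R^3\setminus K_0$, and its gradient is bounded and of bounded support. Hence
$(w,\nabla\Theta)=0$ for all $w\in\cV$.

The part of $\nabla\Theta$ near $x_0$ has $L^q$-norm
$\lesssim n^2\delta^{-1+3/q}=\delta^{-\nu}$, and
$\|\varphi_0\|_{L^2(G_\pm)}\lesssim1$. Therefore
\[
\varphi-\nabla\Theta=\psi-n(1-\alpha\beta)\,1_G\nabla\vartheta,\qquad
\|\psi\|_q\lesssim\delta^{-\nu},
\]
with $\psi$ supported in a fixed ball $B$. Poincar\'e's inequality along vertical
and radial segments of length $\delta$ gives
$\|w\|_{L^2(G')}\lesssim\delta\|\nabla w\|_2$. Hence
\begin{equation}\label{wphi}
|(w,\varphi)|\lesssim\delta^{-\nu}\|w\|_{L^{q'}(B)}+n^{1/2}\delta\,\|\nabla w\|_2,
\qquad w\in\cV .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.} Take $\tilde u=\omega_3(t)\,a$, where
$a\in\cD(B_{10})$ is fixed and equals $e_3\times x$ near $\overline B_5$. Since
$a\cdot\varphi_0=n\kappa\alpha\beta$ and $\delta^{-\nu}=o(n)$, we have
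$n\lesssim(a,\varphi)$ for large $n$.

Suppose that $u=\tilde u+w$ is a weak solution with
$\sup_t\|u\|_{3,\infty}\le M$. Then $u(t)$ and $w(t)$ are bounded in
$L^l_{loc}(\R^3)$ for each $l<3$, uniformly in $t$ and $n$. We have
$(\nabla\tilde u,\nabla w)=-(\Delta\tilde u,w)$ and
$\int_0^T(|\omega|+|\dot\omega|)\lesssim\omega_0$. So \eqref{ei} gives
\begin{equation}\label{E}
\int_0^T\|\nabla w\|_2^2\lesssim\omega_0 .
\end{equation}
Now test the equation with $\varphi$. As $\Delta a=0$ on $\supp\varphi_0$,
\[
\dot\omega_3\,(a,\varphi)+\frac d{dt}(w,\varphi)
=-(\nabla w,\nabla\varphi_0)+(u,\Delta\varphi_1+\Lambda\varphi)
+(u\otimes u,\nabla\varphi).
\]
Because $q>3/2$, we have $q'<3$, and $W^{2,q}$ embeds in $W^{1,l}$ for some $l>3$.
By \eqref{p0} and \eqref{p1}, the right-hand side is therefore bounded in
absolute value by a constant times
\[
\delta^{-2-\nu}+n^{1/2}\delta^{-1}\|\nabla w\|_2 .
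\]
Multiply the equation by $\eta(t/\delta^2)$, where $\eta\in C_0^\infty(-1,2)$ and
$\eta=1$ on $[0,1]$, and integrate in time. Note that
$\int\eta(t/\delta^2)\,\dot\omega_3\,dt=\omega_0$. Using \eqref{wphi} and
\eqref{E}, we obtain
\[
n\omega_0\lesssim\delta^{-\nu}
+n^{1/2}\delta^{-1}\int_{-\delta^2}^{2\delta^2}\|\nabla w\|_2\,dt
\lesssim\delta^{-\nu}+(n\omega_0)^{1/2}.
\]
This says that $n^\mu\lesssim n^{2\nu}+n^{\mu/2}$. Since $2\nu<\mu$, it is
impossible for large $n$.
\end{proof}

\end{document}
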